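# Effective temperatures under partial equilibration: exact relations and the range of their equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ritort argued that three effective temperatures coincide in an aging system that stays microcanonical on each energy shell. They come from the fluctuation-dissipation ratio (FDR), a fluctuation theorem (FT) and microcanonical relations (MR). We replace this equality by a law that contains it as a limiting case. At zero bath temperature and under explicit conditions, we prove that correlations decay as $(s/t)^\gamma$ and that

$$\frac{T_{\rm FT}}{T_{\rm MR}}=1-\frac1{2\nu},\qquad \frac{T_{\rm FT}}{T_{\rm FDR}(t,s)}=1-\frac\gamma\nu\Big(1-\frac st\Big),$$

where $\nu$ is the number of accepted moves per unit of $\ln t$. The three temperatures therefore agree if and only if $\nu\to\infty$. We also derive an exact finite-size response formula for arbitrary observables, and solve the local form of the dynamics at positive bath temperature. The conditions are verified for the oscillator model when its size $N$ and age $s$ diverge in any manner. There the equality holds precisely when $\ln s=o(N)$, and we find the whole crossover beyond that range.

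## 1. Introduction

A glass that is still relaxing has no equilibrium temperature, but several substitutes can be defined. One compares fluctuations with linear response [1]. Others are read from the density of states or from the statistics of energy changes. An effective temperature is useful to the extent that these definitions agree.

Prompted by intermittent heat exchange in simulations [2], Ritort [3] considered a system at $T=0$ that relaxes slowly and samples each energy shell uniformly. He argued that in this *partial equilibration* scenario

$$T_{\rm FDR}=T_{\rm FT}=T_{\rm MR}.\tag{1}$$

He checked (1) in the oscillator model (OM) [4], taking $N\to\infty$ first, and left a mathematical derivation open. Later work treated other potentials [5], a spectrum of modes [6] and a related aging fluctuation relation [7]. Rigorous large-$N$ limits of such Metropolis dynamics are known on bounded time intervals [8].

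The Barrat–Mézard (BM) trap model [9] is also microcanonical on every shell, yet it behaves differently. Sollich [10] showed that its fluctuation-dissipation plot at $T=0$ is a parabola. He later treated observables that decorrelate only partly in each jump, exactly at $T=0$ and with scaling results at $T>0$ [11].

Our purpose is to derive a law that covers both behaviours and decides between them. Section 2 gives the definitions. Section 3 obtains a model-independent response formula, an identity valid with a thermal bath, and the criterion for (1). Section 4 shows that the OM itself passes continuously from (1) to the BM parabola as it ages.

## 2. Partial equilibration and three temperatures

Let $x$ be a configuration with energy $H(x)$. Moves $x\to y$ are attempted at a rate density $q(x,y)=q(y,x)$. They are accepted with probability $F(\Delta H)$, where $\Delta$ denotes the change in the move. The Metropolis rule is $F(u)=\min(1,e^{-u/T})$, a step function at $T=0$. A field coupled to an observable $A$ replaces $H$ by $H-hA$.

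Let $\Omega(E)$ be the density of states and $\pi_E$ the normalized microcanonical measure. The rate of attempts from $x$ into the shell $E'$ is

$$P(x,E')=\Omega(E')\int q(x,y)\,\pi_{E'}(dy),$$

and $P(E,E')$ is its average over $\pi_E$. We take these functions to be smooth in the energies, and the mean rate of accepted moves to be finite. The system is *partially equilibrated* at age $s$ if its law is a mixture of the $\pi_E$.

Write $\langle\cdot\rangle$ for the average at age $s$, and $[\![\phi]\!]=\langle\int dy\,q\,F\,\phi(x,y)\rangle$ for the corresponding sum over accepted moves. Let $g(x)$ be the mean of an observable $B$ after a time $\tau=t-s$, starting from $x$. The correlation is $C_{BA}(t,s)=\langle Ag\rangle$. The master equation and its first-order perturbation give

$$\partial_sC_{BA}=[\![\Delta A\,g(y)]\!],\quad (\partial_s+\partial_t)C_{BA}=[\![\Delta(Ag)]\!],\quad R_{BA}=-\Big\langle\int dy\,q\,F'(\Delta H)\,\Delta A\,\Delta g\Big\rangle .\tag{2}$$

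At $T=0$, $-F'$ is a Dirac mass. The integrated response is $\chi(t,s)=\int_s^tR(t,s')\,ds'$.

Each shell carries three slopes,

$$\beta=\frac{d\ln\Omega}{dE},\qquad b=\frac{d\ln P(E,E)}{dE},\qquad \frac1\lambda=\partial_{E'}\ln P(E,E')\big|_{E'=E}.$$

Here $b$ measures the kinetic slowing down, and $\lambda$ is the width of the exponential tail of released heat. Symmetry of $q$ gives $\Omega(E)P(E,E')=\Omega(E')P(E',E)$. Differentiating in $E'$ at $E'=E$ yields

$$2/\lambda=\beta+b,\tag{3}$$

an analogue of the drift–diffusion relation for energy in driven systems [12].

The three temperatures are

$$T_{\rm MR}=\frac1\beta,\qquad \frac1{T_{\rm FT}}=\lim_{u\to0}\frac1u\ln\frac{P(E,E+u)}{P(E,E-u)}=\frac2\lambda,\qquad T_{\rm FDR}=\frac{\partial_sC}{R}.$$

Both rates in $T_{\rm FT}$ start from the same shell, as in the OM calculation of [3]. Identifying $P(E,E-u)$ with the reverse rate $P(E+u,E)$ amounts to setting $b=0$, an assumption made explicit in [5]. Without it, (3) gives exactly

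$$\frac{T_{\rm FT}}{T_{\rm MR}}=1-\frac1{2\nu},\qquad \nu:=\frac1{b\lambda}.\tag{4}$$

## 3. Statistical description of the aging state

### 3.1 The response at zero temperature

Let $T=0$, and assume only partial equilibration at age $s$. Let $D(x,E')$ be $A(x)$ minus the mean of $A$ over attempts from $x$ into the shell $E'$. Put $D(x)=D(x,H(x))$ and $P_0(x)=P(x,H(x))$, and let $a(x)$ be the rate of accepted moves.

The response in (2) involves only pairs on the same shell, and their weight is symmetric in $x$ and $y$. Hence $R_{BA}=2\langle P_0Dg\rangle$.

Given the arrival point $y$ and the departure energy $E$, the departure point has law proportional to $q(y,x)\pi_E(dx)$. This is the law of an attempt from $y$ into the shell $E$. Therefore

$$\partial_sC_{BA}=[\![D(y,H(x))\,g(y)]\!],\qquad (\partial_s+\partial_t)C_{BD}=[\![D(y)g(y)]\!]-\langle aDg\rangle .$$

Combining these three expressions proves the following.

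**Result 1.** *For any system size, any observables $A,B$ and any constant $\lambda$,*

$$\frac\lambda2R_{BA}=\partial_sC_{BA}-(\partial_s+\partial_t)C_{BD}+\mathcal E,\tag{5}$$

$$\mathcal E=\langle(\lambda P_0-a)Dg\rangle-[\![\{D(y,H(x))-D(y)\}\,g(y)]\!].$$

*If $|B|\le1$, then for all $t\ge s$,*

$$|\mathcal E|\le\langle|\lambda P_0-a|\,|D|\rangle+[\![\,|D(y,H(x))-D(y)|\,]\!].$$

The remainder vanishes when the heat per move is exponential with mean $\lambda$ and $D(x,E')$ does not depend on $E'$. Even then, $T_{\rm FDR}$ differs from $T_{\rm FT}$ through the $C_{BD}$ term, which is absent from (1). Formula (5) extends the BM relation of [10] to arbitrary landscapes and observables. A relation of similar form holds for trap models with multiplicatively perturbed rates [10,13].

### 3.2 Stimulated and spontaneous relaxation together

Freezing the slopes defines the *exponential model*. A configuration is $(E,\xi)$ with $E\in\mathbb R$, and

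$$\Omega(E)=e^{\beta E},\qquad P(E,E+u)=p_0\,e^{bE+u/\lambda},$$

subject to (3). In each move, $\xi$ is updated by a reversible Markov kernel $\mathcal K$. Observables are bounded functions of $\xi$, so $D=A-\mathcal KA$. The long-time form of the BM model is the case $b=\beta$, that is, $\nu=1$.

Let $F$ be any nonincreasing acceptance rule. Accepted moves occur at a rate $w\propto e^{bE}$, and their energy change has density $j(u)\propto e^{u/\lambda}F(u)$. We require $b\ge0$ and that $j$ have a finite negative mean. Under detailed balance,

$$j(u)/j(-u)=e^{(1/T_{\rm FT}-1/T)u},$$

so the mean is negative for $T<T_{\rm FT}$. For the BM model this is the entropic regime identified by Bertin [14].

Let $d(E)$ be the average of $Dg$ over the shell $E$. Using reversibility of $\mathcal K$ in (2), and then integrating by parts in $u$,

$$R_{BA}=-\Big\langle\int dF(u)\,P(E,E+u)\{d(E+u)+d(E)\}\Big\rangle=\frac1\lambda[\![d(E')+d(E)]\!]+[\![d'(E')]\!].$$

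The derivative $d'$ is bounded. Indeed, after conditioning on the first move, $\partial_E$ acts only on the holding-time density and on $j$, which has bounded variation.

A shift of the energy only rescales time, so $d'=b\tau\,\partial_\tau d$. By (2), $[\![d(E')]\!]=\partial_sC_{BA}$ and $[\![d(E')-d(E)]\!]=(\partial_s+\partial_t)C_{BD}$. This gives our second result.

**Result 2.** *In every partially equilibrated state of the exponential model,*

$$R_{BA}=\frac2\lambda\partial_sC_{BA}-\frac1\lambda(\partial_s+\partial_t)C_{BD}+b\,(t-s)\,\partial_t\partial_sC_{BA}.\tag{6}$$

*The coefficients depend on neither the bath temperature nor the acceptance rule.*

If $b=0$, the $\xi$-process is stationary and $R=\beta\,\partial_sC$. Thus (1) then survives at $T>0$.

From now on take $B=A$ with unit variance and $\mathcal KA=\rho A$. If $1-\rho=b\lambda$, then (6) integrates to

$$\chi=\beta(1-C)-b(t-s)\,\partial_tC .$$

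This includes the BM model, where $\rho=0$ and $C=\langle e^{-w\tau}\rangle$. It gives $\chi(\infty,s)=\beta$ throughout the entropic regime, as anticipated in [10].

### 3.3 The aging solution

Let $b>0$. Below, $G_p$ and $V_{p,p'}$ denote independent gamma and beta variables, with $V_{p,0}=1$.

**Zero temperature.** Here $w=a$, and the successive values of $\ln a$ form a Poisson process of intensity $\nu$ below $\ln a_0$. The time needed to pass below $a$ therefore has Laplace transform

$$(1+p/a_0)^{\nu-1}(1+p/a)^{-\nu}.$$

As $a_0\to\infty$, the law of $a$ at time $t$ becomes that of $G_\nu/t$, a law familiar from interval splitting [15]. Its density is $p_t(a)=t^\nu a^{\nu-1}e^{-ta}/\Gamma(\nu)$.

The correlation is the mean of $\rho^{\mathcal N}$, where $\mathcal N$ counts the moves in $(s,t)$. It equals $\int f\,da$, where $f=p_s$ at $t=s$ and

$$\partial_tf=-af+\rho\,\nu a^{\nu-1}\int_a^\infty a'^{\,1-\nu}f(a')\,da'.$$

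Substitution shows that $f=(s/t)^\gamma p_t$, with $\gamma=\nu(1-\rho)$. Since $\mathcal E=0$ in (5),

$$C=(s/t)^\gamma,\qquad \frac\lambda2R=\Big[1-\frac\gamma\nu\Big(1-\frac st\Big)\Big]\partial_sC.\tag{7}$$

As a function of $\rho$, $C$ is the generating function of a Poisson variable with mean $\nu\ln(t/s)$. So $\nu$ is the number of moves per unit of $\ln t$, as in record dynamics [16]. The case $\nu=1$ is the one solved in [10,11].

**Metropolis rule at $0<T<T_{\rm FT}$.** Put $\mu=(1/T-1/T_{\rm FT})/b$ and $\eta=\nu+\mu$. The jump $J=bu$ of $\ln w$ satisfies

$$\varphi(z):=\mathbb E\,e^{zJ}=\frac{\nu\eta}{(\nu+z)(\eta-z)}.$$

We use the Bertoin–Yor theorem [17], which applies because $-J$ is non-lattice with finite positive mean. It says that, as $w(0)\to\infty$, the law of $t\,w(t)$ tends to that of

$$I=\sum_{i\ge0}\varepsilon_ie^{J_1+\dots+J_i}$$

reweighted by $1/I$. The $\varepsilon_i$ are independent unit exponentials.

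For $0\le\rho<1$, let each move reset the observable with probability $1-\rho$. Let $\zeta$ be the first reset time when $w$ starts at 1, so that $C={\rm Prob}(\zeta>w(s)\tau)$. Conditioning on the first move shows that the Laplace transform $L$ of $\zeta$ is the unique bounded solution of

$$pL(p)=1-L(p)-\rho\,\mathbb E[1-L(pe^{-J})].$$

Multiply by $p^{-z-1}$ and integrate. By uniqueness of Mellin transforms, a positive variable has the law of $\zeta$ if its moments satisfy

$$z\,m(z-1)=[1-\rho\varphi(-z)]\,m(z)$$

on some interval $(0,z_0)$, a standard type of recursion [18]. The same holds for $I$ with the factor $1-\varphi(z)$. There, uniqueness follows from $e^{J_1+\dots+J_i}\to0$.

Let $\gamma_T>0$ solve $\gamma_T(\gamma_T+\mu)=(1-\rho)\nu\eta$. Then

$$1-\varphi(z)=\frac{z(\mu-z)}{(\nu+z)(\eta-z)},\qquad 1-\rho\varphi(-z)=\frac{(\gamma_T-z)(\gamma_T+\mu+z)}{(\nu-z)(\eta+z)} .$$

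The recursions are solved, in law, by

$$I=\frac{G_{\nu+1}}{V_{\mu,\nu}},\qquad \zeta=\frac{G_{\eta+1}V_{1,\gamma_T+\mu}}{V_{\gamma_T,\nu-\gamma_T}},$$

and reweighting gives $s\,w(s)=G_\nu/V_{\mu+1,\nu}$. The moments of $\zeta/(sw)$ are proportional to

$$\frac{\Gamma(1+z)\,\Gamma(\gamma_T-z)\,\Gamma(\mu+1+z)}{\Gamma(\gamma_T+\mu+1+z)}.$$

These are the moments of $V_{\mu+1,\gamma_T}G_1/G_{\gamma_T}$. Hence

$$C(t,s)=\mathbb E\Big(1+\frac{t-s}{s\,V_{\mu+1,\gamma_T}}\Big)^{-\gamma_T}.\tag{8}$$

Equations (6) and (8) give the response in closed form. In particular, $1/T_{\rm FDR}$ runs from $1/T_{\rm FT}$ at $t=s$ to $(1+\rho)/\lambda-b\gamma_T$ at $t\gg s$.

### 3.4 Universality and the criterion for equality

Return to $T=0$. Consider systems that start partially equilibrated and have two properties:

- $P(x,E')$ depends on $x$ only through $H(x)$.
- $A$ has zero mean and nondecreasing variance $v(E)$ on the shells, and its mean over attempts from $x$ into the shell $E'$ is $r(H(x),E')A(x)$.

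By symmetry of $q$, the flux into each shell is uniform, so partial equilibration persists exactly. Jensen's inequality gives $|r|\le1$ for accepted moves. We have $g(x)=A(x)\,g(E,\tau)$, where $g(E,\tau)$ is the mean product of the factors $r$ along a trajectory. With primes marking values after a move, (2) becomes

$$C=\langle vg\rangle,\qquad \partial_sC=[\![(v'-vr)\,g(E')]\!],\qquad R=2\langle P(E,E)\{1-r(E,E)\}\,vg\rangle.\tag{9}$$

Take a sequence of such systems and of ages $s$. Each system has a positive decreasing function $\theta(E)$, the age at which energy $E$ is typical. Define $E_*$ by $\theta(E_*)=s$, and evaluate $\lambda$, $\nu$, $T_{\rm FT}$, $T_{\rm MR}$ and $v_*=v(E_*)$ there. Suppose $\nu$ converges in $(0,\infty]$, and keep the same symbol for its limit.

A *window* is a set $\{\epsilon\le\theta(E)/s\le1/\epsilon\}$. A bar denotes the average over one accepted move from $E$. We assume the following, for some $0<\gamma<\infty$.

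**(H1) Local regularity.** Uniformly on each window:

- $a\theta/\nu$, $\lambda P(E,E)/a$ and $v/v_*$ tend to 1, and $\nu\{1-r(E,E)\}\to\gamma$.
- $X=(E-E')/\lambda$ tends to a unit exponential in law, and $\overline X\to1$.
- $\overline{|\nu\ln(\theta'/\theta)-X|}+\overline{|\nu(1-r)-\gamma|}+\nu\,\overline{(1-v'/v)}\to0$.

**(H2) Aging.** For the energy at time $\sigma s$,

$$\lim_{\epsilon\to0}\ \sup_{0<\sigma\le1}\ \limsup\ {\rm Prob}\big(\theta/\sigma s\notin[\epsilon,1/\epsilon]\big)=0.$$

**(H3) No dominance by rare energies.** At age $s$, the following three variables are uniformly integrable:

$$v/v_*,\qquad s\,a\,\overline{|v'-vr|}/v_*,\qquad s\lambda P(E,E)\{1-r(E,E)\}\,v/v_*.$$

We now take the limit in (9) at fixed $t/s$. Put $\vartheta=\theta/s$ and measure time in units of $s$. Define

$$\mathcal Lf=\begin{cases}\dfrac\nu\vartheta\displaystyle\int_0^\infty e^{-X}\Big[\Big(1-\frac\gamma\nu\Big)f(\vartheta e^{X/\nu})-f(\vartheta)\Big]dX,&\nu<\infty,\\[2mm] \partial_\vartheta f-\gamma f/\vartheta,&\nu=\infty.\end{cases}$$

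For finite $\nu$ this is the exponential model with $a=\nu/\vartheta$ and $\rho=1-\gamma/\nu$.

*Convergence of the dynamics.* Let $f$ solve $\partial_\tau f=\mathcal Lf$, with smooth initial data $f_0$ that is constant near $0$ and near $\infty$. This solution is bounded and continuous. For $\nu=\infty$ it equals $f_0(\vartheta+\tau)(1+\tau/\vartheta)^{-\gamma}$.

By (H1),

$$sa\big[\overline{rf(\vartheta')}-f(\vartheta)\big]-\mathcal Lf\to0$$

uniformly on windows and for bounded $\tau$. For $\nu=\infty$ this follows by Taylor expansion in $\ln\vartheta$. The remainder vanishes because $\nu\ln(\theta'/\theta)$ is uniformly integrable.

Apply Dynkin's formula, stopped on leaving a window. It shows that $\mathbb E[f_0(\vartheta_\tau)\prod r]$ differs from $f$ by at most $o(1)$ plus $2\sup|f_0|$ times the exit probability.

The variable $\vartheta$ never decreases, and $\ln\vartheta$ has drift $(1+o(1))/\vartheta$. Starting from $\vartheta_0$, the exit probability is thus at most $2\tau/[\vartheta_0\ln(1/\epsilon\vartheta_0)]$, which vanishes as $\epsilon\to0$.

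Taking $f_0=1$ shows that $g$ converges uniformly on windows. The same argument with $r=1$ and $\gamma=0$ shows that the transition laws of $\vartheta$ converge.

*The state at age $s$.* By (H2), at time $\sigma$ we have $\vartheta\in[\epsilon\sigma,\sigma/\epsilon]$ with probability close to one. Let $\sigma\to0$ and then $\epsilon\to0$. By Section 3.3, $\vartheta$ at time 1 tends in law to $\nu/G_\nu$. If $\nu=\infty$, it tends to 1.

*The averages.* Condition (H3) lets us restrict (9) to a window. By (H1), the quantities $C/v_*$, $s\,\partial_sC/v_*$ and $s\lambda R/2v_*$ then tend respectively to

$$\langle g\rangle,\qquad \big\langle\gamma\,\overline{g(\vartheta')}/\vartheta\big\rangle,\qquad \langle\gamma g/\vartheta\rangle .$$

For finite $\nu$ these are the averages evaluated in (7). For $\nu=\infty$ we have $\vartheta=\vartheta'=1$ and $g=(s/t)^\gamma$. With (4), this proves our main result.

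**Result 3.** *Under (H1)–(H3), at fixed $t/s\ge1$, we have $C/v_*\to(s/t)^\gamma$, $\;s\,\partial_sC/v_*\to\gamma(s/t)^\gamma$, and*

$$\boxed{\ \frac{T_{\rm FT}}{T_{\rm MR}}\to1-\frac1{2\nu},\qquad \frac{T_{\rm FT}}{T_{\rm FDR}(t,s)}\to1-\frac\gamma\nu\Big(1-\frac st\Big).\ }\tag{10}$$

*The equality (1) holds in the limit if and only if $\nu=\infty$.*

## 4. The oscillator model

The OM has $H=\frac K2\sum_{i=1}^Nx_i^2$. An attempt displaces all coordinates by independent centred Gaussians of variance $\Delta_0^2/N$. Attempts occur at Poisson rate $N$, and $T=0$. The observable is $A=N^{-1/2}\sum_i x_i$.

We measure lengths in units of $\Delta_0/\sqrt N$ and energies in units of $K\Delta_0^2/N$, and put $n=N/2$. The initial state is isotropic with a fixed energy per oscillator, which in these units means $E_0=e_0n^2$. Throughout, $n$ is large and $E\le E_0$. The constants $c>0$ and those implied by $\lesssim$ depend only on $e_0$.

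### 4.1 Distribution of energy changes

Rotational symmetry gives the two properties of Section 3.4, with $\Omega\propto E^{n-1}$ and $v=E/n$. Angular integration of the Gaussian gives

$$P(E,E')=Ne^{-E-E'}\Big(\frac{E'}E\Big)^{\frac{n-1}2}I_{n-1}\big(2\sqrt{EE'}\big),\qquad r(E,E')=\sqrt{\frac{E'}E}\,\rho\big(\sqrt{EE'}\big),$$

where $\rho(E)=I_n(2E)/I_{n-1}(2E)$ is increasing. Amos's inequalities [19] state that for $m\ge0$ and $z>0$,

$$\frac z{m+1+\sqrt{z^2+(m+1)^2}}\le\frac{I_{m+1}(z)}{I_m(z)}\le\frac z{m+\sqrt{z^2+m^2}}.$$

Equivalently,

$$\hat n(E):=E(1-\rho^2)/\rho\in[n-1,n].\tag{11}$$

Define

$$k=1-\rho,\qquad \kappa=\frac{1-\rho}{1+\rho},\qquad \ell=\frac n{1+\rho},\qquad \delta=\frac1n+\frac E{n^2}.$$

From $Ek=\hat n\rho/(1+\rho)$ we obtain

$$\frac1{nk}\le\max\Big(\frac2n,\frac{6E}{n^2}\Big),\qquad 1\le\frac{k(\tilde E)}{k(E)}\le\frac n{n-1}\frac E{\tilde E}\quad(\tilde E\le E).\tag{12}$$

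The Bessel recurrences give

$$\frac{\partial\ln P(E,E')}{\partial\ln E'}=n-1-E'+\sqrt{EE'}\,\rho\big(\sqrt{EE'}\big).$$

At $E'=E$ this lies in $[\ell-1,\ell]$. With (3), it follows that

$$E/\lambda=\ell+O(1),\qquad Eb=n\kappa+O(1).\tag{13}$$

For $E'<E$, the last term of the derivative lies between $E'\rho(E')$ and $E\rho(E)$. The derivative therefore lies in $[\ell-1,\ \ell+E-E']$, with $\ell=\ell(E)$. Put $U=\ell\ln(E/E')$ and integrate:

$$e^{-U-2\delta(U+U^2)}\le\frac{E'P(E,E')}{EP(E,E)}\le e^{-U}.\tag{14}$$

Hence $a\ell/[EP(E,E)]$ lies in $[c,1]$. As $\delta\to0$ this ratio tends to 1, and $U$ becomes a unit exponential.

Finally, write

$$1-r=k\big(\sqrt{EE'}\big)+\rho\big(\sqrt{EE'}\big)\big(1-e^{-U/2\ell}\big).$$

Then (12) and (14) give

$$\overline{|1-r-k|}+\overline{(1-v'/v)}\lesssim\delta k.\tag{15}$$

### 4.2 Energy relaxation

Choose

$$1/\theta(E)=\rho P(E,E)\,e^{96E/n^2}=Ne^{-2E}I_n(2E)\,e^{96E/n^2}.$$

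The last factor only serves to make $\theta$ monotone at high energy. By (11) and (14), $ak\theta\in[c,1]$, and $ak\theta\to1$ as $\delta\to0$. Also

$$\psi(E):=-\frac{d\ln\theta}{d\ln E}=n\kappa-\frac{2(n-\hat n)}{1+\rho}+\frac{96E}{n^2}.$$

If $n\kappa<4$, then (12) forces $E/n^2>1/48$, and the last term outweighs the second. Consequently

$$c\le n\kappa/2\le\psi\lesssim n\kappa,\qquad \psi/n\kappa\to1\ \text{ as }\delta\to0.$$

Integrate $\psi$ over a move, using $n\kappa=\ell k$ and (12). The increment $\Lambda=\ln(\theta'/\theta)$ satisfies

$$kU/2\le\Lambda\lesssim U\min\big(1,ke^{2U/n}\big).\tag{16}$$

By dominated convergence, $\overline{|\Lambda/k-U|}\to0$ as $\delta\to0$.

For $p\ge1$, (14) and (16) give $\overline{1-e^{-p\Lambda}}\ge ck$. Hence, by Jensen's inequality,

$$\frac d{dt}\langle\theta^{-p}\rangle_t\le-c\langle\theta^{-p-1}\rangle_t\le-c\langle\theta^{-p}\rangle_t^{1+1/p}.$$

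For a small fixed $\alpha>0$, they also give $\overline{e^{\alpha\Lambda}-1}\lesssim k$. So $\frac d{dt}\langle\theta^\alpha\rangle_t\lesssim\langle\theta^{-1}\rangle_t^{1-\alpha}$. Integrating both inequalities,

$$\langle\theta^{-p}\rangle_t\le(p/ct)^p,\qquad \langle\theta^\alpha\rangle_t\lesssim\theta(E_0)^\alpha+t^\alpha.\tag{17}$$

Now $e^{-2E}I_n(2E)$ is the probability that a rate-one simple random walk is at $n$ at time $2E$. By the local central limit theorem, $\theta(en^2)$ has a finite positive limit for each fixed $e>0$. Thus $\theta(E_0)$ is bounded, and $\theta(E)\to\infty$ forces $\delta(E)\to0$.

### 4.3 Effective temperatures

Let $N\to\infty$ and $s\to\infty$ in any manner. It suffices to consider subsequences on which $k(E_*)$ converges. We check the three conditions.

**(H1).** On each window, $\delta\to0$ and $\psi\to\infty$, so $E/E_*\to1$ uniformly. By (13),

$$\nu\sim1/k(E_*),\qquad \lambda\sim(1+\rho)v_*.$$

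It follows that $\overline{|X-U|}\to0$. The remaining statements, with $\gamma=1$, are the limits obtained in (14)–(16), together with $ak\theta\to1$.

**(H2).** This follows from (17) and Markov's inequality.

**(H3).** Since $\psi\ge c$, we have $v/v_*\le\max\{1,(s/\theta)^{1/c}\}$. By (15), the second variable is $\lesssim(s/\theta)(v/v_*)$. Since $kv\le\rho$, the third is $\lesssim s/\theta$. All moments of $s/\theta$ are bounded by (17).

Result 3 therefore applies. With $\kappa=\kappa(E_*)$, it gives

$$sR(t,s)=\frac st\Big(1-\kappa+2\kappa\frac st\Big)+o(1).$$

The limit of $\kappa$ is the same at all ages in $[s,t]$. Moreover, $|R(t,s')|\lesssim1/s'$ by (17). We may thus integrate over $s'$ to obtain $\chi$.

It remains to express $\kappa$ in terms of the age. By (11), $E/\hat n=(1-\kappa^2)/4\kappa$. Define $\kappa_0(E)$ by the same equation with $n$ in place of $\hat n$. Then $\kappa/\kappa_0=1+O(1/n)$, so $\psi=n\kappa_0+O(1)$. Also

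$$\kappa_0\,d\ln E=-2\,d\Phi(\kappa_0),\qquad \Phi(\kappa):={\rm artanh}\,\kappa-\kappa/2 .$$

Integrating $\psi$ from $E_*$ to $E_0$, where $\kappa_0=O(1/n)$, gives

$$\ln s=N\Phi\big(\kappa_0(E_*)\big)+O\big(1+\ln(E_0/E_*)\big).$$

If $E_*/n$ is bounded below, the error is $O(\ln N)$. If $E_*/n\to0$, then $\kappa\to1$, and monotonicity of $\theta$ gives $(\ln s)/N\to\infty$. In both cases $\kappa-\Phi^{-1}((\ln s)/N)\to0$. Restoring units, we arrive at the following.

**Result 4.** *Let $N,s\to\infty$ in any manner with $t/s$ fixed, and define $\kappa\in[0,1)$ by*

$${\rm artanh}\,\kappa-\frac\kappa2=\frac{\ln s}N .$$

*Write $\hat C=C(t,s)/C(s,s)$. Then, up to terms that tend to zero,*

$$\hat C=\frac st,\qquad K\chi=(1-\hat C)(1+\kappa\hat C),\qquad \frac{T_{\rm MR}}{T_{\rm FT}}=1+\kappa,\qquad \frac{T_{\rm MR}}{T_{\rm FDR}}=1+\kappa\Big(\frac{2s}t-1\Big).$$

*In particular, (1) holds if and only if $\ln s=o(N)$.*

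At $\kappa=0$ we recover the straight plot of [3,4], now proved at all subexponential ages. As $\kappa\to1$ we recover the BM parabola. The width of the heat tail, $\lambda=2T_{\rm MR}/(1+\kappa)$, moves from $2T_{\rm MR}$ to $T_{\rm MR}$.

The assumptions of [3] hold for every $\kappa$. The state is exactly microcanonical on each shell, and the on-shell kernel is strictly positive. Relaxation is adiabatic, since $E(t)/E(s)\to1$ in probability. The symmetry $x\to-x$ makes the trapping-time distribution even in $h$. These assumptions alone therefore do not imply (1).

## 5. Conclusions

Under partial equilibration, the relation among the three effective temperatures is governed by the number $\nu$ of moves per unit of $\ln t$. Ritort's equality is the limit $\nu\to\infty$, and the Barrat–Mézard model is the point $\nu=1$. The oscillator model visits every value between them, with $\nu=(1+\kappa)/2\kappa$.

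When relaxation proceeds through finitely many events per decade, the temperatures differ by the amounts given in (10). The microcanonical temperature can still be recovered without a field. From the mean heat per event and the event count, $T_{\rm MR}=\lambda\nu/(2\nu-1)$.

The results differ in scope. Result 1 needs only partial equilibration at one time. Result 3 needs the symmetry and regularity conditions of Section 3.4. The formulas at $T>0$ are exact for the exponential model, but we have proved convergence of a microscopic model to it only at $T=0$. That convergence at positive temperature, and the activated regime $T\ge T_{\rm FT}$, are not treated here.
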